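\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\CSJ}{{\mathcal C}\cS^{\cJ}}
\newcommand{\CSp}{{\mathcal C}\mathrm{Sp}^{\Sigma}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\GammaS}{\Gamma^{\op}\!\text{-}\cS}
\newcommand{\HcJ}{H\!\cJ}
\newcommand{\HcK}{H\cK}
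\newcommand{\grp}{\mathrm{gp}}
\newcommand{\sta}{\mathrm{st}}
\newcommand{\bld}[1]{{\mathbf{#1}}}
\newcommand{\eins}{\mathbf{1}_{\cJ}}
\newcommand{\ovl}{\overline}
\newcommand{\ot}{\leftarrow}
\newcommand{\iso}{\cong}
\newcommand{\gloneJ}{\mathrm{gl}^{\cJ}_1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A direct Quillen equivalence for grouplike graded $E_{\infty}$ spaces]
{A direct Quillen equivalence for grouplike graded
\texorpdfstring{$E_{\infty}$}{E-infinity} spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sagave's theorem that commutative $\cJ$-space
monoids carry a group completion model structure which models connective
spectra over the sphere spectrum. The proof rests on one computation:
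adjoining a free variable in a positive level multiplies the category of
elements by the groupoid of finite sets.

No intermediate model categories are needed, and the chain of Quillen
equivalences in the original theorem is replaced by a single Quillen
equivalence.
\end{abstract}
\maketitle

\section{Introduction}
Sagave and Schlichtkrull~\cite{SS-diagram} introduced commutative
$\cJ$-space monoids in order to record the units of a commutative ring
spectrum in all degrees at once. Here $\cJ$ is a permutative category with
$B\cJ\simeq QS^0$, and a commutative $\cJ$-space monoid $A$ is a lax
symmetric monoidal functor from $\cJ$ to spaces. Its homotopy colimit
$A_{h\cJ}$ is an $E_{\infty}$ space over $QS^0$, or a \emph{graded}
$E_{\infty}$ space. It underlies a $\Gamma$-space $\gamma(A)$ that maps to
$b\cJ$, the $K$-theory $\Gamma$-space of $\cJ$, which is a model for the
sphere spectrum.

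The main theorem of Sagave's paper~\cite{Sagave} provides group
completions in the category $\CSJ$ of commutative $\cJ$-space monoids and
shows that $\gamma$ identifies the resulting homotopy theory with that of
$\Gamma$-spaces over $b\cJ$. Our purpose is to prove this theorem by a
short and direct argument.

\subsection{Group completion and augmented \texorpdfstring{$\Gamma$}{Gamma}-spaces}
The space $A_{h\cJ}$ is a simplicial monoid, and $A$ is called
\emph{grouplike} if $\pi_0(A_{h\cJ})$ is a group. We call $A\to A'$ a
\emph{gp-equivalence} if the map of bar constructions
$B(A_{h\cJ})\to B(A'_{h\cJ})$ is a weak equivalence. A \emph{group
completion} is a gp-equivalence with grouplike target.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item The gp-equivalences and the positive $\cJ$-cofibrations are the weak
equivalences and cofibrations of a cofibrantly generated left proper model
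structure $\CSJ_{\grp}$. An object is fibrant precisely when it is
positive $\cJ$-fibrant and grouplike. A fibrant replacement
$A\to A^{\grp}$ is a group completion.
\item With respect to the stable Q-model structure on $\Gamma$-spaces,
there is a Quillen equivalence
\[ \Lambda\colon (\GammaS)_{\sta}/b\cJ \rightleftarrows \CSJ_{\grp}\colon R. \]
The derived functor $A\mapsto R(A^{\grp})$ is related to $\gamma$ by a
natural chain of stable equivalences over $b\cJ$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.6]{Sagave} in its detailed form
\cite[Theorems 5.5 and 5.10]{Sagave}, except that part~(ii) has one
Quillen equivalence in place of a chain. We also recover the application
to the graded units $\gloneJ$ of commutative symmetric ring spectra
\cite[Theorem 1.7]{Sagave}.

\begin{corollary}\label{cor:units}
The functor $\gloneJ\colon\Ho(\CSp)\to\Ho((\GammaS)_{\sta}/b\cJ)$ has a
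left adjoint.
\end{corollary}

\subsection{Outline of the argument}
If $A$ takes values in sets, then $\gamma(A)$ is the $K$-theory of its
category of elements $\el(A)$. For a free variable $x$ in a positive
level, inspection gives an equivalence of symmetric monoidal categories
\begin{equation}\label{eq:key}
\el(A)\times\Sigma\xrightarrow{\ \simeq\ }\el(A[x]),
\end{equation}
where $\Sigma$ is the groupoid of finite sets. So adjoining a variable
adds a sphere summand to the spectrum of $\gamma(A)$. In each simplicial
degree, a relative cell complex in $\CSJ$ just adjoins variables. Hence
the cofiber of $\gamma$ on a cofibration is stably unchanged by cobase
change, and this yields the model structure.

The functor $\Lambda$ turns a $\Gamma$-space over $b\cJ$ into a diagram,
resolves this diagram by positive cells, and takes the commutative monoid
that it presents. A second degreewise application of~\eqref{eq:key} shows
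that $\Lambda$ and $\gamma$ are inverse up to natural weak equivalence.

\subsection{Relation to earlier work}
The proof in~\cite{Sagave} first establishes a comparison before group
completion. It passes through auxiliary categories, each with a level, a
pre-stable and a stable model structure. Its inputs include the
rectification of $E_{\infty}$ spaces and the theory of flat diagram spaces
from~\cite{SS-diagram,SS-group}, Mandell's comparison of special
$\Gamma$-spaces with $E_{\infty}$ spaces~\cite{Mandell}, and the unstable
form of the Barratt--Priddy--Quillen theorem (on which see~\cite{BM}).
One can also approach the theorem by combining the operadic comparison
\cite[Theorem 1.7]{SS-diagram} with the recognition principle;
see~\cite[Appendix B]{RSS} and~\cite{Ramzi} for the $\infty$-categorical
point of view. That route again depends on rectification, and one must
still produce Quillen equivalences with $\Gamma$-spaces and identify
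their derived functor with $\gamma$. For the ungraded analogue,
commutative $\cI$-space monoids, a single Quillen equivalence is
constructed in~\cite{SS-group} by a method that needs a zero object,
which $\CSJ$ lacks.

We use none of these comparisons, and no result of~\cite{Sagave}. Apart
from standard simplicial homotopy theory, the proof of
Theorem~\ref{thm:main} needs the existence of the positive $\cJ$-model
structure, the basic properties of $\Gamma$-spaces listed in
Section~\ref{sec:review}, and Smith's existence theorem for model
structures.

Several of the constructions are borrowed. The functor $\gamma$ goes back
to Schlichtkrull~\cite{Schlichtkrull}. The diagram category and the
adjunction $(\Phi,\Psi)$ of Section~\ref{sec:diagrams}, the shear maps,
and the idea of comparing $\Sigma$ with the category of elements of a
free monoid are due to Sagave~\cite{Sagave}. The combinatorics
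behind~\eqref{eq:key} also underlies the treatment of $\cJ$
in~\cite[\S 5]{SS-diagram}. Lemma~\ref{lem:BPQ} is proved with the rank
filtration of Rognes~\cite{Rognes}, and Lemma~\ref{lem:rectification} is
adapted from Heuts and Moerdijk~\cite[\S 5]{HM}. Comonad resolutions and
the degreewise reduction to free objects are classical; the latter is
used in a related setting in~\cite{BM}. What is added here is the use
of~\eqref{eq:key} for arbitrary $A$, and the combination of these
constructions into one left Quillen functor.

\subsection{Organization}
Section~\ref{sec:review} collects definitions and standard facts. In
Section~\ref{sec:variables} we establish~\eqref{eq:key}, and in
Section~\ref{sec:model} we deduce Theorem~\ref{thm:main}(i). The three
factors of $\Lambda$ are constructed in Section~\ref{sec:diagrams}.
Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:units} are proved in
Section~\ref{sec:equivalence}.

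\subsection{Conventions}
We write $\cS$ for the category of simplicial sets and call its objects
spaces. The $n$-simplices of the classifying space $B\cK$ of a category
are the chains $k_0\ot\dots\ot k_n$. An $n$-simplex of
$Z_{h\cK}=\hocolim_{\cK}Z$ is such a chain together with an $n$-simplex
of $Z(k_n)$. A diagram is \emph{discrete} if it takes values in sets, and
$Z_n$ is the discrete diagram of $n$-simplices of $Z$. For discrete $Z$
we have $Z_{h\cK}=B\el(Z)$, where $\el(Z)$ is the category of pairs
$(k,z)$ with $z\in Z(k)$.

The categories $\CSJ$, $\GammaS$ and $\cD$ below consist of the simplicial
objects in many-sorted varieties of algebras. So they are locally
presentable, and their colimits are formed degreewise.

\section{Commutative \texorpdfstring{$\cJ$}{J}-space monoids and their
\texorpdfstring{$\Gamma$}{Gamma}-spaces}\label{sec:review}
This section fixes notation and states the facts about $\cJ$-spaces and
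$\Gamma$-spaces that we use.

\subsection{Commutative \texorpdfstring{$\cJ$}{J}-space monoids}
An object of $\cJ$ is a pair $\bld k=(\bld k_1,\bld k_2)$ of sets
$\bld k_i=\{1,\dots,k_i\}$ with $k_i\geq0$. It is \emph{positive} if
$k_1\geq1$. By an \emph{embedding} $\beta$ of $\bld k$ in $\bld m$ we
mean a pair of injections $\bld k_i\to\bld m_i$. The complements of their
images, with the induced orderings, define an object
$\bld m\setminus\beta$. A \emph{morphism} $\bld k\to\bld m$ in $\cJ$ is
an embedding together with a bijection between these two complements.
Concatenation $\sqcup$ is a permutative structure with unit
$\bld 0=(\emptyset,\emptyset)$.

A commutative $\cJ$-space monoid is a commutative monoid in $\cS^{\cJ}$
for the Day convolution product $\boxtimes$. Thus it has a unit in
$A(\bld 0)$ and products
$A(\bld k)\times A(\bld l)\to A(\bld k\sqcup\bld l)$. The initial object
of $\CSJ$ is $\eins=\cJ(\bld 0,-)$, the coproduct is $\boxtimes$, and the
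free object on a $\cJ$-space $Z$ is
$\mC Z=\coprod_{n\geq0}Z^{\boxtimes n}/\Sigma_n$.

The \emph{positive $\cJ$-model structure} on $\CSJ$
\cite[Proposition 4.10]{SS-diagram} has as weak equivalences the
\emph{$\cJ$-equivalences}, the maps that $(-)_{h\cJ}$ sends to weak
equivalences. Its cofibrations are generated by the set $I$ of maps
\[ \mC(\cJ(\bld k,-)\times\partial\Delta^q)\to
   \mC(\cJ(\bld k,-)\times\Delta^q),\qquad
   \bld k\text{ positive},\ q\geq0. \]
An object is fibrant if and only if it takes positive objects to Kan
complexes and the morphisms between them to weak equivalences.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-spaces}
Let $\Gamma^{\op}$ be a skeleton of the category of finite based sets,
with objects $p^+=\{0,\dots,p\}$. We write $\ovl S$ for the complement of
the basepoint in $S$. The category $\GammaS$ of $\Gamma$-spaces consists
of the functors $X\colon\Gamma^{\op}\to\cS$ with $X(0^+)=*$. Evaluating
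$X$ degreewise on the spheres $S^m$ gives a connective spectrum. We write
$\pi_*X$ for its homotopy groups, and call the $\pi_*$-isomorphisms
\emph{stable equivalences}. The $\Gamma$-space $\mS=\Gamma^{\op}(1^+,-)$
gives the sphere spectrum, and maps $\mS\to X$ correspond to vertices of
$X(1^+)$. One calls $X$ \emph{special} if the maps
$X(S)\to X(1^+)^{\ovl S}$ are weak equivalences, and \emph{very special}
if in addition the monoid $\pi_0(X(1^+))$ is a group.

\begin{enumerate}[(G1)]
\item Level equivalences are stable equivalences, and so is
$X\vee X'\to X\times X'$. The functor $\pi_*$ preserves coproducts and
filtered colimits. An injection $X\to X'$ gives a long exact sequence
with third term $\pi_*(X'/X)$. A degreewise stable equivalence of
simplicial $\Gamma$-spaces induces a stable equivalence of diagonals.
\item A map of special $\Gamma$-spaces is a stable equivalence if and
only if it is a weak equivalence at $S^1$. For very special
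$\Gamma$-spaces, the same holds with $1^+$ in place of $S^1$. For special
$X$, the map $\pi_0(X(1^+))\to\pi_0X$ is a monoid homomorphism.
\item The stable Q-model structure $(\GammaS)_{\sta}$ has the stable
equivalences as weak equivalences, and its cofibrations are injective.
\end{enumerate}

The statements in (G1) are inherited from spectra. For (G2) see
\cite[\S 1]{Segal} and \cite[\S 4]{BF}, and for (G3) see
\cite[Theorem 1.5 and Remark 1.6]{Schwede}. A slice of
$(\GammaS)_{\sta}$ carries the model structure created by the forgetful
functor.

\subsection{The functor \texorpdfstring{$\gamma$}{gamma}}\label{subsec:gamma}
We recall Segal's construction for a small permutative category $\cK$
\cite{Segal,ShSh}. An object $s$ of the category $\HcK(S)$ consists of
objects $s_U$ of $\cK$ for $U\subseteq\ovl S$, with $s_{\emptyset}$ the
unit, and isomorphisms $s_U\sqcup s_V\to s_{U\cup V}$ for disjoint $U,V$
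that are unital, associative and symmetric. Morphisms are families of
maps that respect these isomorphisms and are the identity at $\emptyset$.
A based map $\alpha\colon S\to T$ acts by
$(\alpha_*s)_V=s_{\alpha^{-1}(V)}$. The functor
$\HcK(S)\to\cK^{\ovl S}$ that retains the objects $s_i=s_{\{i\}}$ is an
equivalence, so $b\cK=B\HcK$ is a special $\Gamma$-space. The
construction $b$ preserves products and is functorial for strictly unital
strong symmetric monoidal functors.

For a discrete object $A$ of $\CSJ$, the category $\el(A)$ is permutative
under $(\bld k,a)\sqcup(\bld l,a')=(\bld k\sqcup\bld l,aa')$. We put
$\gamma(A)=b\el(A)$, augmented to $b\cJ$ by the projection. For general
$A$ we let $\gamma(A)$ be the diagonal of $[n]\mapsto\gamma(A_n)$.

For discrete $A$, a lift of $s\in\HcJ(S)$ to $H(\el A)(S)$ amounts to an
arbitrary choice of elements $a_i\in A(s_i)$, and $\alpha_*$ multiplies
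these along the fibers of $\alpha$. Morphisms lift uniquely once their
source is lifted. Hence for all $A$ we have
\begin{equation}\label{eq:gamma}
\gamma(A)(S)=\hocolim_{s\in\HcJ(S)}\textstyle\prod_{i\in\ovl S}A(s_i),
\end{equation}
which is the definition of $\gamma$ in~\cite[\S 3]{Sagave}. This formula
shows that $\gamma$ preserves injections and filtered colimits, and that
$\gamma(A)(1^+)=A_{h\cJ}$. The next lemma and its proof follow
\cite[Proposition 5.3]{Schlichtkrull}.

\begin{lemma}\label{lem:gamma}
The $\Gamma$-space $\gamma(A)$ is special, and very special if $A$ is
grouplike. A map $f$ in $\CSJ$ is a gp-equivalence if and only if
$\gamma(f)$ is a stable equivalence. A gp-equivalence between grouplike
objects is a $\cJ$-equivalence.
\end{lemma}
\begin{proof}
A diagonal of special $\Gamma$-spaces is special. For permutative $\cK$,
define an equivalence $\cK^p\to\HcK(p^+)$ by
$s_U=\bigsqcup_{i\in U}k_i$ in increasing order, with the shuffles as
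structure isomorphisms. The simplicial operators of $S^1$, whose set of
$p$-simplices is $p^+$, weakly preserve the order of the elements that
they do not send to the basepoint. So these equivalences form a
simplicial map out of the bar construction on $\cK$. Taking
$\cK=\el(A_n)$ and passing to diagonals gives a natural weak equivalence
$B(A_{h\cJ})\to\gamma(A)(S^1)$. The case $p=2$ shows that the two monoid
structures on $\pi_0(A_{h\cJ})$ agree. Now apply (G2).
\end{proof}

\section{Adjoining free variables}\label{sec:variables}
In this section we compute the effect on $\gamma$ of adjoining variables.
Let $\Sigma$ be the permutative groupoid whose objects are the integers
$n\geq0$, with automorphism groups $\Sigma_n$. We need the classical
Barratt--Priddy--Quillen theorem \cite[Proposition 3.5]{Segal} and
include its short proof by the rank filtration~\cite{Rognes}.

\begin{lemma}\label{lem:BPQ}
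The map $\mS\to b\Sigma$ given by the object $1$ is a stable equivalence.
\end{lemma}
\begin{proof}
Call $\sum_is_i$ the rank of $s\in H\Sigma(S)$. The functors $\alpha_*$
do not increase rank, so the objects of rank at most $n$ span a
sub-$\Gamma$-space $F_n$ of $b\Sigma$, and $F_1=\mS$. A function
$\varphi\colon\{1,\dots,n\}\to\ovl S$ defines an object of rank $n$ with
$s_U=\varphi^{-1}(U)$, renumbered in increasing order. This is an
equivalence from the action groupoid of $\Sigma_n$ on $\ovl S^{\,n}$ to
the groupoid of objects of rank $n$. It induces a weak equivalence
\[ (E\Sigma_n)_+\wedge_{\Sigma_n}S^{\wedge n}\to (F_n/F_{n-1})(S). \]
This is natural in $S$: if $\alpha\varphi$ avoids the basepoint, then
$\alpha_*s$ is the object defined by $\alpha\varphi$, and otherwise
$\alpha_*s$ has smaller rank. Therefore $(F_n/F_{n-1})(S^m)$ is
$(nm-1)$-connected, and $\pi_*(F_n/F_{n-1})=0$ for $n\geq2$. The claim
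follows from (G1).
\end{proof}

For a discrete object $A$ of $\CSJ$, we write
$A[x]=A\boxtimes\mC\cJ(\bld k,-)$ for the result of adjoining a variable
$x$ in level $\bld k$. The variable is \emph{positive} if $\bld k$ is.
Similarly, $A[Z]$ is obtained by adjoining a set $Z$ of variables. It
contains $A$ as the summand of the empty monomial.

\begin{proposition}\label{prop:variables}
Let $A$ be discrete and let $Z$ be a set of positive variables. Then the
inclusion of $A$ and the variables define a stable equivalence
\[ \gamma(A)\vee\textstyle\bigvee_Z\mS\to\gamma(A[Z]). \]
\end{proposition}
\begin{proof}
By induction and passage to filtered colimits, it suffices to treat one
variable $x$, in level $\bld k$. For any object $\bld j$, restricting a
morphism to the two summands of its source gives a bijection
\[ \cJ(\bld l\sqcup\bld j,\bld m)\iso
   \textstyle\coprod_{\beta}\cJ(\bld l,\bld m\setminus\beta), \]
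natural in $\bld l$, where $\beta$ runs through the embeddings of
$\bld j$ in $\bld m$. Taking the coend with $A(\bld l)$ yields
\[ (A\boxtimes\cJ(\bld j,-))(\bld m)\iso
   \textstyle\coprod_{\beta}A(\bld m\setminus\beta). \]
We apply this to
$A[x]=\coprod_n(A\boxtimes\cJ(\bld k^{\sqcup n},-))/\Sigma_n$. An
embedding of $\bld k^{\sqcup n}$ is a list of $n$ disjoint embeddings of
$\bld k$, and these are distinct because $\bld k$ is positive. So an
element of $A[x](\bld m)$ is a pair $(E,a)$, where $E$ is a finite
\emph{set} of disjoint embeddings of $\bld k$ in $\bld m$, and
$a\in A(\bld m\setminus E)$ lies over their common complement.

A morphism $f\colon\bld m\to\bld m'$ in $\cJ$ restricts to a morphism
$f'\colon\bld m\setminus E\to\bld m'\setminus fE$ and sends $(E,a)$ to
$(fE,f'_*a)$. Conversely, a bijection $E\to E'$ and a morphism
$\bld m\setminus E\to\bld m'\setminus E'$ glue to a unique $f$. Hence a
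morphism $(\bld m,E,a)\to(\bld m',E',a')$ in $\el(A[x])$ is the same as a
bijection $E\to E'$ together with a morphism
$(\bld m\setminus E,a)\to(\bld m'\setminus E',a')$ in $\el(A)$. This
shows that the functor
\[ \el(A)\times\Sigma\to\el(A[x]),\qquad
   ((\bld l,a),n)\mapsto(\bld l\sqcup\bld k^{\sqcup n},ax^n), \]
with $\Sigma_n$ permuting the copies of $\bld k$, is fully faithful and
essentially surjective. It is strictly unital and strong symmetric
monoidal by means of the symmetry of $\cJ$. So it induces a level
equivalence, the last map in
\[ \gamma(A)\vee\mS\to\gamma(A)\vee b\Sigma\to
   \gamma(A)\times b\Sigma\to\gamma(A[x]). \]
The first two maps are stable equivalences by Lemma~\ref{lem:BPQ} and
(G1), and the composite is the map in the statement.
\end{proof}

\begin{corollary}\label{cor:excision}
Let $A\to M$ be a positive $\cJ$-cofibration and let $A'\to M'$ be its
cobase change along any map $A\to A'$. Then $\gamma$ takes both
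cofibrations to injections, and
$\gamma(M)/\gamma(A)\to\gamma(M')/\gamma(A')$ is a stable equivalence.
\end{corollary}
\begin{proof}
The claim passes to retracts under $A$, so let $A\to M$ be a relative
$I$-cell complex. In simplicial degree $n$, a $q$-cell adjoins one
positive variable for each element of
$\Delta^q_n\setminus\partial\Delta^q_n$. Thus $M_n=A_n[Z_n]$ and
$M'_n=A'_n[Z_n]$ for a set $Z_n$ of positive variables. This gives
injectivity. By Proposition~\ref{prop:variables}, the first map and the
composite in
\[ \textstyle\bigvee_{Z_n}\mS\to\gamma(M_n)/\gamma(A_n)\to
   \gamma(M'_n)/\gamma(A'_n) \]
are stable equivalences. Hence so is the second map, and we pass to
diagonals.
\end{proof}

\section{The group completion model structure}\label{sec:model}
We use the following case of Smith's theorem \cite[Theorem 1.7]{Beke}.
Let $I$ be a set of maps in a locally presentable category, and let $W$
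be the class of maps inverted by a functor to graded abelian groups that
preserves filtered colimits. Suppose that $W$ contains every map with the
right lifting property for $I$, and that the $I$-cofibrations in $W$ are
closed under cobase change. Then $W$ and the $I$-cofibrations determine a
cofibrantly generated model structure. The other hypotheses
in~\cite{Beke} are automatic for such a class $W$; for the solution set
condition see \cite[Corollary 2.45 and Remark 2.50]{AR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:gamma}, the gp-equivalences are the maps inverted by
$\pi_*\gamma$, and this functor preserves filtered colimits. A map with
the right lifting property for $I$ is a $\cJ$-equivalence and hence a
gp-equivalence. By Corollary~\ref{cor:excision} and the long exact
sequence, the cofibrations that are gp-equivalences are closed under
cobase change. So the model structure exists. The same corollary and the
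five lemma show that it is left proper.

Let $A$ be fibrant in $\CSJ_{\grp}$. It is positive $\cJ$-fibrant, since
the class of acyclic cofibrations has grown. Any element of
$\pi_0(A_{h\cJ})$ is represented by a vertex $a\in A(\bld k)$ with
$k_1,k_2\geq1$. Put $\bld l=(\bld k_2,\bld k_1)$. There is a morphism
$\bld 0\to\bld k\sqcup\bld l$, and we let $u\in A(\bld k\sqcup\bld l)$ be
the image of the unit. With variables $x,y,z$ in levels
$\bld k,\bld l,\bld k\sqcup\bld l$, consider the shear map
\[ \theta\colon\eins[x,z]\to\eins[x,y],\qquad x\mapsto x,\quad z\mapsto xy. \]
As $\el(\eins)$ has an initial object, $\gamma(\eins)$ is levelwise
contractible. By Proposition~\ref{prop:variables}, the source and target
of $\gamma(\theta)$ are therefore stably equivalent to $\mS\vee\mS$. On
$\pi_0$, the basis $x,z$ is sent to the basis $x,x+y$. So $\theta$ is a
gp-equivalence between cofibrant objects.

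Since $A$ is fibrant, the map $(a,u)\colon\eins[x,z]\to A$ is homotopic
to $\psi\theta$ for some $\psi\colon\eins[x,y]\to A$. The homotopy can be
defined on any cylinder object, and we take one from the positive
$\cJ$-model structure. It follows that the two maps agree on
$\pi_0((-)_{h\cJ})$. Hence $[a][\psi(y)]=[\psi(xy)]=[u]=1$, and $A$ is
grouplike. In particular, fibrant replacements are group completions.

Conversely, let $A$ be positive $\cJ$-fibrant and grouplike, and choose
an acyclic cofibration $j\colon A\to A^{\grp}$ in $\CSJ_{\grp}$ with
fibrant target. By Lemma~\ref{lem:gamma}, $j$ is a $\cJ$-equivalence. So
$j$ has a retraction, and $A$ is fibrant as a retract of $A^{\grp}$.
\end{proof}

\section{Gamma-\texorpdfstring{$\cJ$}{J}-spaces and positive
resolutions}\label{sec:diagrams}
We now construct three colimit preserving functors
\[ \GammaS/b\cJ\xrightarrow{\ r\ }\cD\xrightarrow{\ Q\ }\cD
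   \xrightarrow{\ \Phi\ }\CSJ \]
whose composite will be $\Lambda$. Here $\cD$ is the category of
$\Gamma^{\op}\!\cJ$-spaces of~\cite[\S 6]{Sagave}. We do not need a model
structure on it.

Let $\cG$ be the category of pairs $g=(S,s)$ with $s\in\HcJ(S)$, in which
a morphism $(S,s)\to(T,t)$ consists of a based map $\alpha\colon S\to T$
and a morphism $\alpha_*s\to t$. The unique object $0$ over $0^+$ is
terminal. Let $\cD$ be the category of functors $Y\colon\cG\to\cS$ with
$Y(0)=*$. It contains the functors $P_g=\cG(g,-)$, and $O=P_0$ is its
initial object. Limits and colimits in $\cD$ are formed at each $g$ in
the category of spaces under $O(g)$. For $g=(S,s)$ we have
\begin{equation}\label{eq:representable}
P_g(T,-)=\textstyle\coprod_{\alpha\colon S\to T}\HcJ(T)(\alpha_*s,-),
\end{equation}
and $O\to P_g$ is the inclusion of the summand indexed by the zero map.
For a space $K$, we put $Y\otimes K=(Y\times K)\cup_{O\times K}O$. The
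functor $-\otimes K$ is left adjoint to the objectwise mapping space
functor $(-)^K$.

Formula~\eqref{eq:gamma} factors $\gamma$ as $h\Psi$, where
\begin{align*}
\Psi&\colon\CSJ\to\cD, & \Psi(A)(S,s)&=\textstyle\prod_{i\in\ovl S}A(s_i),\\
h&\colon\cD\to\GammaS/b\cJ, & h(Y)(S)&=\hocolim_{\HcJ(S)}Y(S,-).
\end{align*}
On discrete objects, $\Psi$ preserves limits and filtered colimits and so
has a left adjoint. Applied degreewise, this gives the left adjoint
$\Phi$ of $\Psi$. By the Yoneda lemma,
$\Phi(P_{(S,s)})=\eins[x_i\mid i\in\ovl S]$ with $x_i$ in level $s_i$,
and the adjunction unit sends the identity of $(S,s)$ to $(x_i)_i$.

\begin{definition}
An object $(S,s)$ of $\cG$ is \emph{positive} if every $s_i$ is. A map in
$\cD$ is a \emph{positive cofibration} if it has the left lifting
property for all maps that are acyclic Kan fibrations at the positive
objects.
\end{definition}

By the small object argument, the positive cofibrations are the retracts
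of the relative cell complexes with cells
$P_g\otimes\partial\Delta^q\to P_g\otimes\Delta^q$, $g$ positive. In each
simplicial degree, such a cell complex has the form
$Y_n\to Y_n\amalg\coprod_jP_{g_j}$ with positive $g_j$ and coproducts
taken in $\cD$. So positive cofibrations are injective
by~\eqref{eq:representable}. The functor $\Phi$ takes them to positive
$\cJ$-cofibrations, because $\Psi$ takes maps with the right lifting
property for $I$ to acyclic Kan fibrations at the positive objects.

\begin{proposition}\label{prop:unit}
If $O\to Y$ is a positive cofibration, then the adjunction unit induces a
stable equivalence $hY\to h\Psi\Phi Y=\gamma(\Phi Y)$.
\end{proposition}
\begin{proof}
We may assume that $Y$ is a cell complex. The map in question is the
diagonal of the maps $h(Y_n)\to\gamma(\Phi Y_n)$, so we may further
assume that $Y=\coprod_jP_{g_j}$ with $g_j$ a positive object over $S_j$.
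Then $\Phi Y=\eins[Z]$ for a set of positive variables
$Z=\coprod_j\ovl{S_j}$. Consider the maps
\[ \textstyle\bigvee_Z\mS\to\bigvee_j\Gamma^{\op}(S_j,-)\to hY\to
   \gamma(\eins[Z]). \]
The first is a wedge of inclusions
$\bigvee_{\ovl S}\mS\to\prod_{\ovl S}\mS=\Gamma^{\op}(S,-)$ and hence a
stable equivalence. The second is given by the vertices $\id_{g_j}$. It
is a level equivalence, because each summand in~\eqref{eq:representable}
has contractible homotopy colimit. The composite picks out the variables.
It is a stable equivalence by Proposition~\ref{prop:variables}, since
$\gamma(\eins)$ is levelwise contractible. Hence the third map is a
stable equivalence.
\end{proof}

\subsection{From augmented \texorpdfstring{$\Gamma$}{Gamma}-spaces to diagrams}
For a $\Gamma$-space $X$ over $b\cJ$, define $rX\in\cD$ by
\[ (rX)(S,s)=X(S)\times_{b\cJ(S)}B(\HcJ(S)\downarrow s). \]
This is the rectification functor of~\cite{HM}, applied for each $S$. We
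have $r(*)=O$. Since base change of simplicial sets preserves colimits
and injections, so does $r$.

\begin{lemma}\label{lem:rectification}
There is a natural objectwise weak equivalence $rhY\to Y$, and there is a
natural chain of level equivalences over $b\cJ$ between $hrX$ and $X$.
\end{lemma}
\begin{proof}
The space $(rhY)(S,s)$ is the homotopy colimit of $Y(S,-)$ over
$\HcJ(S)\downarrow s$. As this category has a terminal object, the
canonical map to the colimit $Y(S,s)$ is a weak equivalence. It is
natural in $(S,s)$.

An $n$-simplex of $(hrX)(S)$ consists of a chain
\[ s^0\ot\dots\ot s^n\ot t^0\ot\dots\ot t^n \]
in $\HcJ(S)$ and an $n$-simplex $\xi$ of $X(S)$ over
$t^0\ot\dots\ot t^n$. The augmentation retains the $s^i$. Let
$p\colon hrX\to X$ be the map that retains $\xi$. Letting the lengths of
the two halves of the chain vary independently exhibits $p(S)$ as the
diagonal of a bisimplicial map. For $\xi$ of fixed dimension $q$, this is
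the weak equivalence
\[ \textstyle\coprod_{\xi\in X(S)_q}B(t^0\downarrow\HcJ(S))\to X(S)_q. \]
So $p$ is a level equivalence.

Write $(hrX)'$ for $hrX$ with the augmentation that retains the $t^i$, so
that $p\colon(hrX)'\to X$ lies over $b\cJ$. The two augmentations are
homotopic. Indeed, given an $n$-simplex $\tau\colon[n]\to[1]$ of
$\Delta^1$, take the subchain whose $i$th term is $s^i$ if $\tau(i)=0$
and $t^i$ if $\tau(i)=1$. This rule is simplicial, natural in $S$ and
$X$, and preserves basepoints. It defines an augmentation of the cylinder
for which
\[ hrX\to hrX\wedge\Delta^1_+\ot(hrX)'\xrightarrow{p}X \]
is a chain of level equivalences over $b\cJ$.
\end{proof}

\subsection{Positive resolutions}
Proposition~\ref{prop:unit} does not apply to $rX$ itself, which may have
generators at objects that are not positive. A bar resolution corrects
this while preserving colimits.

\begin{lemma}\label{lem:resolution}
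There are a colimit preserving functor $Q\colon\cD\to\cD$ and a natural
map $QY\to Y$ with the following properties.
\begin{enumerate}[(i)]
\item $Q$ takes injections to positive cofibrations.
\item If $O\to Y$ is injective, then $hQY\to hY$ is a level equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The evaluation functor
\[ \ev\colon\cD\to\textstyle\prod_{g\text{ positive}}(O(g)\downarrow\cS) \]
preserves limits and colimits. So it has a left adjoint $F$, and the
comonad $C=F\circ\ev$ preserves colimits. By adjunction, $F$ takes
injections to positive cofibrations. As these are again injective, every
iterate $C^{n+1}$ takes injections to positive cofibrations.

Let $QY$ be the realization, using only the face maps, of the comonad
resolution $[n]\mapsto C^{n+1}Y$. Thus $QY$ is the colimit of a sequence
$Q_nY$, where $Q_{-1}Y=O$ and $Q_nY$ arises from $Q_{n-1}Y$ by attaching
$C^{n+1}Y\otimes\Delta^n$ along $C^{n+1}Y\otimes\partial\Delta^n$. The
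functor $Q$ preserves colimits, and the counit of $C$ induces $QY\to Y$.

(i) Let $Y\to Y'$ be injective. The map $QY\to QY'$ is the composite of
the sequence of objects $QY\cup_{Q_nY}Q_nY'$. Its $n$th step is a cobase
change of the pushout-product of $C^{n+1}Y\to C^{n+1}Y'$ with
$\partial\Delta^n\to\Delta^n$. This pushout-product is a positive
cofibration, by adjunction and the pushout-product axiom for spaces.

(ii) Fix a positive $g$ and put $K_n=(C^{n+1}Y)(g)$. A comonad resolution
acquires an extra degeneracy after the right adjoint is applied, so
$\diag K_{\bullet}\to Y(g)$ is a weak equivalence. Let $\|K_{\bullet}\|$
be the realization in $\cS$ that uses only face maps. As for any
bisimplicial set, $\|K_{\bullet}\|\to\diag K_{\bullet}$ is a weak
equivalence \cite[Appendix A]{Segal}. By construction, $(QY)(g)$ is the
pushout of
\[ \|K_{\bullet}\|\ot O(g)\times\|{*}\|\to O(g). \]
The left map is injective because each $O=C^{n+1}O\to C^{n+1}Y$ is, and
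the right map is a weak equivalence. Hence $\|K_{\bullet}\|\to(QY)(g)$ is
a weak equivalence, and so is $(QY)(g)\to Y(g)$.

It remains to see that the positive objects are homotopy cofinal in
$\HcJ(S)\simeq\cJ^{\ovl S}$, and it suffices to check this for $\cJ$. Let
$\bld e=(\bld 1,\bld 1)$, with its unique morphism $\bld 0\to\bld e$. For
any $\bld k$, the natural zig-zag
$\bld l\to\bld l\sqcup\bld e\ot\bld k\sqcup\bld e$ contracts the category
of positive objects $\bld l$ under $\bld k$.
\end{proof}

\section{The Quillen equivalence}\label{sec:equivalence}
We can now assemble the functors of the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The functor $\Lambda=\Phi Qr$ preserves colimits and has a locally
presentable source, so it has a right adjoint $R$. By
Lemma~\ref{lem:resolution}(i), it takes injections, and in particular
cofibrations, to cofibrations.

For every $X$, the map $O=r(*)\to rX$ is injective, and so $O\to QrX$ is
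a positive cofibration. Lemma~\ref{lem:rectification},
Lemma~\ref{lem:resolution}(ii) and Proposition~\ref{prop:unit} give a
natural chain of stable equivalences over $b\cJ$,
\begin{equation}\label{eq:chain}
X\simeq hrX\ot hQrX\to\gamma(\Lambda X).
\end{equation}
By Lemma~\ref{lem:gamma}, $\Lambda$ therefore takes all stable
equivalences to gp-equivalences. In particular, it is a left Quillen
functor.

For $A$ in $\CSJ$, let $\varepsilon\colon\Lambda\gamma(A)\to A$ be
adjoint to the composite
\[ c\colon Qrh\Psi A\to rh\Psi A\to\Psi A. \]
The map $h(c)$ is a level equivalence by
Lemmas~\ref{lem:rectification} and~\ref{lem:resolution}(ii). It factors
as the stable equivalence $hQr\gamma(A)\to\gamma(\Lambda\gamma(A))$
of~\eqref{eq:chain} followed by $\gamma(\varepsilon)$. So $\varepsilon$
is a natural gp-equivalence. Thus $\Lambda$ and $\gamma$ preserve weak
equivalences and induce inverse equivalences of homotopy categories.
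Hence $(\Lambda,R)$ is a Quillen equivalence
\cite[Proposition 1.3.13]{Hovey}.

Since $\Lambda$ preserves all weak equivalences, the counit
$\Lambda R(A^{\grp})\to A^{\grp}$ is a gp-equivalence without any
cofibrant replacement. Together with~\eqref{eq:chain}, it gives the
natural chain of stable equivalences over $b\cJ$
\[ R(A^{\grp})\simeq\gamma(\Lambda R(A^{\grp}))\to\gamma(A^{\grp})
   \ot\gamma(A).\qedhere \]
\end{proof}

\subsection{Graded units}
By \cite[Proposition 4.23]{SS-diagram}, there is a Quillen adjunction
$\mS^{\cJ}[-]\colon\CSJ\rightleftarrows\CSp\colon\Omega^{\cJ}$ between
the positive $\cJ$-model structure and the positive stable model
structure on commutative symmetric ring spectra. For $A$ in $\CSJ$, let
$A^{\times}(\bld k)\subseteq A(\bld k)$ be the preimage of the units of
$\pi_0(A_{h\cJ})$. This defines a grouplike subobject $A^{\times}$
through which every map from a grouplike object to $A$ factors. For
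positive fibrant $E$, the graded units are
$\gloneJ E=\gamma((\Omega^{\cJ}E)^{\times})$.

\begin{proof}[Proof of Corollary~\ref{cor:units}]
Given $X$ over $b\cJ$, choose an acyclic cofibration $\Lambda X\to M$ in
$\CSJ_{\grp}$ with fibrant target. Then $M$ is cofibrant and grouplike.
For positive fibrant $E$, the object $A=\Omega^{\cJ}E$ is positive
$\cJ$-fibrant. Hence so is $A^{\times}$, which is therefore fibrant in
$\CSJ_{\grp}$. A cylinder on $M$ in the positive $\cJ$-model structure is
grouplike, and it is also a cylinder in $\CSJ_{\grp}$. So maps and
homotopies from $M$ to $A$ land in $A^{\times}$, which gives the middle
bijection in
\[ [X,\gloneJ E]\iso[M,A^{\times}]_{\CSJ_{\grp}}\iso[M,A]_{\CSJ}
   \iso[\mS^{\cJ}[M],E]. \]
The first bijection holds because $\Lambda$ and $\gamma$ are inverse on
homotopy categories, and the last is the derived adjunction. All three
are natural in $E$. So $\gloneJ$ descends to the homotopy category and
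has the left adjoint $X\mapsto\mS^{\cJ}[M]$.
\end{proof}

\begin{thebibliography}{RSS25}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible
categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge
University Press, 1994.

\bibitem[Bek00]{Beke}
T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc.
Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem[BM20]{BM}
P.~Boavida de Brito and I.~Moerdijk, \emph{Dendroidal spaces,
$\Gamma$-spaces and the special Barratt--Priddy--Quillen theorem},
J. Reine Angew. Math. \textbf{760} (2020), 229--265.

\bibitem[BF78]{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of
$\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math.
658, Springer, 1978, 80--130.

\bibitem[HM15]{HM}
G.~Heuts and I.~Moerdijk, \emph{Left fibrations and homotopy colimits},
Math. Z. \textbf{279} (2015), 723--744.

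\bibitem[Hov99]{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math.
Soc., 1999.

\bibitem[Man10]{Mandell}
M.~A. Mandell, \emph{An inverse $K$-theory functor}, Doc. Math.
\textbf{15} (2010), 765--791.

\bibitem[Ram22]{Ramzi}
M.~Ramzi, \emph{A monoidal Grothendieck construction for
$\infty$-categories}, arXiv:2209.12569.

\bibitem[Rog92]{Rognes}
J.~Rognes, \emph{A spectrum level rank filtration in algebraic
$K$-theory}, Topology \textbf{31} (1992), 813--845.

\bibitem[RSS25]{RSS}
J.~Rognes, S.~Sagave, and C.~Schlichtkrull, \emph{Localization sequences
for logarithmic topological cyclic homology}, arXiv:2506.08492.

\bibitem[Sag16]{Sagave}
S.~Sagave, \emph{Spectra of units for periodic ring spectra and group
completion of graded $E_{\infty}$ spaces}, Algebr. Geom. Topol.
\textbf{16} (2016), 1203--1251.

\bibitem[SS12]{SS-diagram}
S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric
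spectra}, Adv. Math. \textbf{231} (2012), 2116--2193.

\bibitem[SS13]{SS-group}
S.~Sagave and C.~Schlichtkrull, \emph{Group completion and units in
$\cI$-spaces}, Algebr. Geom. Topol. \textbf{13} (2013), 625--686.

\bibitem[Sch04]{Schlichtkrull}
C.~Schlichtkrull, \emph{Units of ring spectra and their traces in
algebraic $K$-theory}, Geom. Topol. \textbf{8} (2004), 645--673.

\bibitem[Sch99]{Schwede}
S.~Schwede, \emph{Stable homotopical algebra and $\Gamma$-spaces}, Math.
Proc. Cambridge Philos. Soc. \textbf{126} (1999), 329--356.

\bibitem[Seg74]{Segal}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13}
(1974), 293--312.

\bibitem[SS79]{ShSh}
N.~Shimada and K.~Shimakawa, \emph{Delooping symmetric monoidal
categories}, Hiroshima Math. J. \textbf{9} (1979), 627--645.

\end{thebibliography}
\end{document}
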